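\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\zp}{{\bf Z}_p}
\newcommand{\fp}{{\bf F}_p}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
Let $L$ be a CM-field which is a pro-$p$ extension, with Galois group $G$, of the cyclotomic $\zp$-extension of a CM number field. For strongly admissible $p$-adic Lie extensions, Hachimori and Sharifi computed the $\zp[[G]]$-rank of the minus part of the unramified Iwasawa module of $L$, assuming that $p$ is odd and $\mu=0$. For $p$-valuable $G$, we show that their formula holds whenever the rank is finite, with no assumption on $p$ or $\mu$. It is therefore always a lower bound. For odd $p$ and $\mu=0$, we determine the module itself up to isomorphism, for an arbitrary pro-$p$ group $G$, in terms of a $\lambda$-invariant and local Galois groups.
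\end{abstract}

\title[Minus Iwasawa modules]{On the rank and structure\\ of minus Iwasawa modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a prime $p$, a CM number field $F$, and its cyclotomic $\zp$-extension $K=\bigcup F_n$, with Galois group $\Gamma$. Let $L$ be a CM-field which is a Galois pro-$p$ extension of $K$, unramified outside finitely many primes, and set $G=\Gal(L/K)$. The Galois group $X_L$ of the maximal unramified abelian pro-$p$ extension of $L$ is a compact left module over $\Lambda(G)=\zp[[G]]$. Complex conjugation $j$ commutes with $G$, and we write $M^-=M/(1+j)M$ for any module $M$ on which it acts. For odd $p$, this is the usual minus eigenspace. Our subject is the $\Lambda(G)$-module $X_L^-$.

Following Y.~Hachimori and R.~Sharifi \cite{HS}, call $L/F$ {\em strongly admissible} if it is Galois and $\mc{G}=\Gal(L/F)$ is a torsion-free $p$-adic Lie group of dimension at least $2$. Let $\delta=1$ if $\mu_{2p}\subset K$, and let $\delta=0$ otherwise. Let $Q_{L/K}$ consist of the finite primes of the maximal real subfield $K^+$ that are prime to $p$, split in $K$, and ramified in $L$. The main result \cite[Theorem 1.2]{HS} of Hachimori and Sharifi is the formula
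\begin{equation}\label{hs}
 \rk_{\Lambda(G)}X_L^-=\lambda(X_K^-)-\delta+|Q_{L/K}|
\end{equation}
for strongly admissible $L/F$, under the assumptions that $p$ is odd and $\mu(X_K^-)=0$. They deduced it from Kida's formula \cite{Ki}, and concluded that $X_L$ often fails to be pseudo-null over $\Lambda(\mc{G})$. The appendix to \cite{HS} notes that $p=2$ can be allowed if $G\cong\zp$.

T.~Kataoka has since given another proof of \eqref{hs} using Selmer complexes \cite{Ka1}. In \cite{Ka2}, he determined for odd $p$ exactly when $X_L^-$ is pseudo-null, without assuming $\mu=0$, though this criterion does not give the rank. For Selmer groups, M.~F.~Lim \cite{Li} proved the analogue of \eqref{hs} with $\mu=0$ weakened to the $\mf{M}_H(G)$-property of \cite{CFKSV}. This property asks that the quotient of the module $M$ by its $p$-power torsion $M(p)$ be finitely generated over $\Lambda(G)$.

The rank, however, makes sense without finite generation. If $\mc{Q}(G)$ is the skew field of fractions of $\Lambda(G)$, we set
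$$
 \rk_{\Lambda(G)}M=\dim_{\mc{Q}(G)}\mc{Q}(G)\otimes_{\Lambda(G)}M\in\{0,1,\dots,\infty\}
$$
for every $\Lambda(G)$-module $M$. One may then ask the following.

\begin{question}
What remains of \eqref{hs} if nothing is assumed about $p$ and $\mu$? When $\mu=0$, can one describe the $\Lambda(G)$-module $X_L^-$ itself?
\end{question}

For the first part, we take $G$ to be $p$-valuable in the sense of Lazard \cite{La}. This is automatic if $\dim G<p$ \cite{GSK}. It also holds for open subgroups of uniform groups, and hence once $F$ is replaced by any sufficiently large finite extension in $L$.

\begin{theorem}\label{main}
Let $p$ be any prime, and let $L/F$ be a strongly admissible extension of CM-fields.
\begin{enumerate}
\item[(a)] If $G$ is $p$-valuable, then
$$
 \rk_{\Lambda(G)}X_L^-\ \ge\ \lambda(X_K^-)-\delta+|Q_{L/K}|,
$$
with equality if and only if the left-hand side is finite.
\item[(b)] If $\mu(X_K^-)=0$, then equality holds, whether or not $G$ is $p$-valuable.
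\end{enumerate}
\end{theorem}

Thus, for $p$-valuable $G$, the only obstruction to \eqref{hs} is that the rank might be infinite. We are not able to rule this out. By (b), it can happen only if Iwasawa's conjecture $\mu(X_K)=0$ fails. For general modules, finiteness of the rank is strictly weaker than the $\mf{M}_H(G)$-property (Example \ref{sharp}).

For the second part, let $p$ be odd. Let $V$ contain one prime of $K$ above each prime of $K^+$ that splits in $K$ and either divides $p$ or ramifies in $L$. For $v\in V$, choose a prime $w$ of $L$ above $v$, with decomposition group $G_v$. Let $L_w^{\mr{ur}}$ be the maximal unramified pro-$p$ extension of $L_w$, and set
$$
 H_v=\Gal(L_w^{\mr{ur}}/K_v),\qquad
 W_v=\Lambda(G)\,\hat\otimes_{\Lambda(H_v)}\,I(H_v),
$$
where $I(\,\cdot\,)$ denotes the augmentation ideal. Write $d\sigma=1\otimes(\sigma-1)$. If $\delta=1$, fix a generator $\zeta$ of $\varprojlim\mu_{p^\infty}(F_n)$, and let $\tau_v\in H_v$ be any lift of the image of $\zeta$ in $H_v^{\mr{ab}}$ under the local reciprocity map. Finally, let $Y_K$ be the quotient of $X_K$ by the decomposition groups above $p$.

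\begin{theorem}\label{structure}
Let $p$ be odd, and let $L/K$ be any Galois pro-$p$ extension of CM-fields which is unramified outside finitely many primes. Assume that $\mu(X_K^-)=0$. Set $a=\lambda(Y_K^-)$ and
$$
 W=\Lambda(G)^a\oplus\bigoplus_{v\in V}W_v.
$$
\begin{enumerate}
\item[(a)] If $\delta=0$, then $X_L^-\cong W$ as $\Lambda(G)$-modules.
\item[(b)] If $\delta=1$, then there exist $g_1,\dots,g_a\in G$ which, together with the images of the $\tau_v$, generate $G$ topologically. For any such elements,
$$
 X_L^-\cong W/\Lambda(G)\,\omega,\qquad
 \omega=\bigl(g_1-1,\dots,g_a-1,(d\tau_v)_{v\in V}\bigr).
$$
\end{enumerate}
\end{theorem}

Here $G$ need not be a Lie group, and $L$ need not be Galois over $F$. Taking ranks gives \eqref{hs} in the strongly admissible case and Kida's formula when $G$ is finite. One also finds that $X_L^-$ is often free over $\Lambda(G)$, and one can read off its maximal pseudo-null submodule (Corollary \ref{free}).

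For finite $G$, the Galois module structure of the {\em direct} limit of the minus class groups was found rationally by Iwasawa \cite{Iw} and integrally by L\'opez-Bautista and Villa-Salvador \cite{LV}. The inverse limit treated here also reflects the local behavior of $L/K$ above $p$. The modules $W_v$ are versions of the inertial lattices of Gruenberg and Weiss \cite{GW}. These were used by Ritter and Weiss \cite{RW} to construct Tate sequences, and in \cite{Ku,GK} to study modified minus class groups of number fields.

We prove Theorem \ref{structure} in Section \ref{kida}. Section \ref{modules} contains the algebraic result behind Theorem \ref{main}, which is then deduced in Section \ref{general}. As in \cite{HS}, we work throughout with the quotient $X_{L,T}$ of $X_L$ by the decomposition groups above a finite set $T$ of finite primes of $F^+$. Section \ref{examples} gives consequences and examples. Appendix \ref{ideals} proves a fact about two-sided ideals that is needed in Section \ref{modules}.

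\section{An integral form of Kida's formula}\label{kida}

In this section, $p$ is odd, $L/K$ is as in Theorem \ref{structure}, and $\mu(X_K^-)=0$. We prove the following more general statement.

\begin{theorem}\label{structureT}
Theorem \ref{structure} holds for $X_{L,T}^-$ in place of $X_L^-$, provided that $H_v$ is replaced by $G_v$ for the primes $v\in V$ above $T$.
\end{theorem}

Write $R=\Lambda(G)$ and $I=I(G)$. Choose a finite set $S$ of places of $F^+$ containing $T$, the places above $p$ and $\infty$, those that ramify in $L$, and at least one prime that splits in $F$. We write $G_{E,S}$ for the Galois group of the maximal extension of a field $E$ unramified outside $S$, and we put $\mf{G}=G_{K^+,S}$. Let $\Sigma$ be the finite set of finite primes of $K^+$ above $S$, and let $\Sigma_0$ consist of those that do not split in $K$. We enlarge $V$ so that it contains one prime above each element of $\Sigma-\Sigma_0$. The added primes have $H_v=1$, so the theorem is unaffected, and $V$ is now nonempty.

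A compact $R$-module $N$ is viewed as a module for $\Gal(L/K^+)=G\times\langle j\rangle$, and so for $\mf{G}$, by letting $j$ act as $-1$. Let $D_u$ denote the absolute Galois group at a prime $u$. For a finite set $\Sigma'$ of primes, the shifted mapping cone of the localization map on cochains defines groups $H^i_{\Sigma'}(N)$. They form a cohomological functor in $N$, and they fit in exact sequences
\begin{equation}\label{cone}
 \cdots\to H^i_{\Sigma'}(N)\to H^i(\mf{G},N)\to
 \bigoplus_{u\in\Sigma'}H^i(D_u,N)\to H^{i+1}_{\Sigma'}(N)\to\cdots.
\end{equation}

\begin{lemma}\label{order}
For every finite $R$-module $N$, we have $|H^2_\Sigma(N)|=|N/IN|^\delta$.
\end{lemma}

\begin{proof}
Let $N^*=\Hom(N,\mu_{p^\infty})$. For large $n$, the finite extension of $K^+$ cut out by $N$ descends to a Galois extension of $F_n^+$ with the same group, so $N$ is a $G_{F_n^+,S}$-module. By Poitou--Tate duality (cf.\ \cite[Section 5.4]{Ne}), the group $H^2_\Sigma(N)$ is dual to
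$$
 \mc{H}=\varprojlim_n H^1(G_{F_n^+,S},N^*).
$$
By Kummer theory, $H^1(G_{F_n,S},\mu_p)^-$ is an extension of the $p$-torsion in the minus $S$-class group by the minus $S$-units modulo $p$. Its order is bounded in $n$, since $\mu(X_K^-)=0$ and $\Sigma$ is finite. Using a composition series of $N$, we see that $\mc{H}$ is finite.

Let $\gamma$ generate $\Gamma$. For large $n$, Shapiro's lemma gives
$$
 \mc{H}=H^1(G_{F_n^+,S},\Lambda(\Gamma^{p^n})\otimes N^*),
$$
and the corresponding $H^0$ vanishes. The long exact sequence for multiplication by $\gamma^{p^n}-1$ on the coefficients therefore identifies $\mc{H}^{\Gamma^{p^n}}$ with $H^0(G_{F_n^+,S},N^*)$. Taking $n$ large, we obtain $\mc{H}\cong\Hom_{\mf{G}}(N,\mu_{p^\infty})$. This group is zero if $\delta=0$ and is dual to $N/IN$ if $\delta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structureT}]
Let $Z$ be the minus part of the Galois group of the maximal abelian pro-$p$ extension of $L$ which is unramified outside $S$ and completely split above $\Sigma_0$. The group $\Gal(L/K^+)$ and its decomposition groups above $\Sigma_0$ all contain the central element $j$. Their cohomology with coefficients in $R$-modules therefore vanishes in every degree. By inflation-restriction, the projection $G_{L,S}\to Z$ extends to a continuous cocycle $c\colon\mf{G}\to Z$, and $\phi\mapsto\phi\circ c$ induces an isomorphism
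\begin{equation}\label{rep}
 \Hom_R(Z,N)\cong H^1_{\Sigma_0}(N)
\end{equation}
for finite $N$. In particular, $Z/IZ$ is the analogous module for $K$.

For $v\in V$, let $\Delta_v=R\,\hat\otimes_{\Lambda(D_v)}I(D_v)$, so that $\Hom_R(\Delta_v,N)$ is the group of cocycles $D_v\to N$. As $D_v$ has $p$-cohomological dimension at most one \cite[Theorem 7.1.8]{NSW}, this functor is exact. Hence $\Delta_v$ is a projective compact $R$-module. The quotient $\Delta_v/I\Delta_v$ is the maximal abelian pro-$p$ quotient $D_v^{\mr{ab}}$ of $D_v$.

The cocycle $c$ gives maps $\Delta_v\to Z$, sending $d\sigma$ to $c(\sigma)$. The kernel $B_v$ of $\Delta_v\to W_v$ is topologically generated by the $d\sigma$ with $\sigma\in\ker(D_v\to H_v)$. Its image in $Z$ is thus the submodule generated by the inertia group at $w$, or by the decomposition group if $v$ lies above $T$. The decomposition groups of $X_L$ above $\Sigma_0$ are fixed by $j$, so they vanish in $X_L^-$. It follows that
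\begin{equation}\label{quotient}
 \bigoplus_{v\in V}B_v\to Z\to X_{L,T}^-\to0
\end{equation}
is exact. Similarly, the cokernel of $\bigoplus_{v\in V}D_v^{\mr{ab}}\to Z/IZ$ is $Y_K^-$.

We next show that $Z$ is projective. If $\delta=1$, let $\zeta_v\in D_v^{\mr{ab}}$ correspond to $\zeta$ under local reciprocity. It is not divisible by $p$, since a generator of $\mu_{p^\infty}(F_n)$ is not a $p$th power in $F_{n,v}$ for large $n$. Global reciprocity says that the sum of the $\zeta_v$ over all primes of $K$ above $\Sigma$ vanishes in $Z/IZ$. The primes above $\Sigma_0$ contribute zero. The primes $v$ and $jv$ contribute equally, because $j$ acts by $-1$ on both $\zeta$ and $Z$. Hence
\begin{equation}\label{reciprocity}
 \sum_{v\in V}\zeta_v=0\quad\text{in }Z/IZ.
\end{equation}
For either value of $\delta$, we have the exact sequence
\begin{equation}\label{compare}
 H^1_{\Sigma_0}(N)\xrightarrow{\rho_N}\bigoplus_{v\in V}H^1(D_v,N)
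 \to H^2_\Sigma(N)\to H^2_{\Sigma_0}(N)\to0.
\end{equation}
Take $N=\fp$. The cokernel of $\rho_N$ has dimension at least $\delta$ by \eqref{reciprocity}, while $H^2_\Sigma(N)$ has dimension $\delta$ by Lemma \ref{order}. So the cokernel has dimension exactly $\delta$, and $H^2_{\Sigma_0}(\fp)=0$. Then $H^2_{\Sigma_0}(N)=0$ for every finite $N$, and \eqref{rep} shows that $Z$ is projective.

For the moment, let $a$ denote $\dim_{\fp}Y_K^-/pY_K^-$. Lifting generators of $Y_K^-$ and applying Nakayama's lemma, we obtain a surjection
$$
 P=R^a\oplus\bigoplus_{v\in V}\Delta_v\to Z,
$$
which splits. Modulo the maximal ideal of $R$, its kernel is dual to the cokernel of $\rho_{\fp}$. The kernel is therefore free of rank $\delta$. If $\delta=1$, then the kernel of $P/IP\to Z/IZ$ is free of rank one over $\zp$. It contains $(0,(\zeta_v)_v)$, which is not divisible by $p$ and so generates it. We may thus choose a generator $\omega_0$ of $\ker(P\to Z)$ which lifts $(0,(\zeta_v)_v)$. In both cases $Y_K^-\cong\zp^a$, so $a=\lambda(Y_K^-)$. Now \eqref{quotient} proves part (a), and for $\delta=1$ it gives $X_{L,T}^-\cong W/R\omega_0$.

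Suppose that $\delta=1$. It remains to move $\omega_0$ to $\omega$ by an automorphism of $W$. Set $m=a+|V|$. Define $\partial\colon P\to R^m$ to be the sum of the identity of $R^a$ and the maps $\Delta_v\to R$ sending $d\sigma$ to $\sigma-1$. It factors through $W$. Write $\partial\omega_0=(\eta_1,\dots,\eta_m)$, so that $\eta_i\in I$. We claim that
\begin{equation}\label{generate}
 \eta_1R+\dots+\eta_mR=I.
\end{equation}
For finite $N$, the group $\bigoplus_{v\in V}H^1(D_v,N)$ is the quotient of $\Hom_R(P,N)$ by the maps that factor through $\partial$. On the other hand, evaluation at $\omega_0$ identifies $\Hom_R(P,N)/\Hom_R(Z,N)$ with $N$. The cokernel of $\rho_N$ is therefore $N/\sum\eta_iN$. By \eqref{compare} and Lemma \ref{order}, its order is $|N/IN|$. Hence $\sum\eta_iN=IN$, and letting $N$ run over the finite quotients of $R$ proves the claim.

Since $I/I^2\cong G^{\mr{ab}}$, we can choose $g_i\in G$ with $g_i-1\equiv\eta_i \bmod I^2$ for $1\le i\le a$. Define $\omega$ using these elements. Then $\omega-\omega_0\in IW'$, where $W'=I^{\oplus a}\oplus\bigoplus W_v$. By \eqref{generate}, we may write $\omega-\omega_0=\sum\eta_iy_i$ with $y_i\in W'$. Let $y\colon R^m\to W$ send the standard basis to the $y_i$, so that
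$$
 \omega=(1+y\partial)\,\omega_0.
$$
The matrix of $\partial y$ has entries in $I$. Hence $1+\partial y$ is invertible, and so is $1+y\partial$. This gives $X_{L,T}^-\cong W/R\omega$. Moreover, the coordinates of $\partial\omega=(1+\partial y)\partial\omega_0$ generate $I$ as a right ideal, so the $g_i$ and the $\tau_v$ generate $G$.

Finally, let $g_1',\dots,g_a'$ also generate $G$ together with the $\tau_v$. The $g_i-1$ and the $g_i'-1$ define two surjections of right modules $R^a\to I/\sum_v(\tau_v-1)R$. As $R$ is local, these differ by an automorphism of $R^a$. So we have an equality of row vectors
$$
 (g_i'-1)_i=(g_i-1)_i\,\alpha+(\tau_v-1)_v\,\beta
$$
for matrices $\alpha$ and $\beta$ over $R$, with $\alpha$ invertible. The automorphism $(x,z)\mapsto(x\alpha+\partial(z)\beta,z)$ of $R^a\oplus\bigoplus W_v$ carries $\omega$ to the element defined by the $g_i'$.
\end{proof}

\section{Iwasawa modules of finite rank}\label{modules}

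This section is purely algebraic, and $p$ is arbitrary. Let $\mc{G}$ be a torsion-free pro-$p$ $p$-adic Lie group, and let $G$ be a closed normal subgroup with $\mc{G}/G=\Gamma\cong\zp$. Set $A=\Lambda(\mc{G})$ and $R=\Lambda(G)$. These are noetherian local domains of finite global dimension, and $A$ is flat over $R$ and projective as a compact $R$-module (cf.\ \cite{AB}).

A finitely generated $A$-module $N$ is {\em pseudo-null} if $\Ext^i_A(N,A)=0$ for $i=0,1$. By a result of Venjakob \cite[Lemma 3.1]{HS}, this holds for any $A$-module which is finitely generated and torsion over $R$.

\begin{theorem}\label{algebra}
Let $M$ be the cokernel of an $A$-linear map $f\colon A^m\to A^m$. Assume that $M_U\otimes_{\zp}\Q_p$ is finite-dimensional for every open subgroup $U$ of $G$ that is normal in $\mc{G}$. Then
$$
 \rk_RM=\lambda(M_G)
$$
in each of the following cases:
\begin{enumerate}
\item[(a)] $G$ is $p$-valuable and $\rk_RM$ is finite;
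\item[(b)] $M/M(p)$ is finitely generated over $R$.
\end{enumerate}
\end{theorem}

Case (b) is the Euler characteristic argument of Howson \cite{Ho}, as adapted in \cite{Li}. The work lies in reducing (a) to it. Our first lemma is modeled on Kaplansky's theorem on locally algebraic operators and on Amitsur's lemma on locally dependent operators.

\begin{lemma}\label{baire}
Let $N$ be a compact $R$-module of rank zero. Then there exist $x\in N$ and a nonzero $s\in R$ such that $sN\subseteq Rx$.
\end{lemma}

\begin{proof}
Let $C$ run over the countably many cosets of the powers of the maximal ideal of $R$. The set $N_C$ of elements of $N$ killed by some element of $C$ is closed, by compactness. By Baire's theorem, some $x\in N$ lies on the boundary of none of the $N_C$. Choose $s\ne0$ with $sx=0$.

Given $y\in N$, consider the left ideal
$$
 \mf{b}=\{b\in R: p^kby\in Rx\text{ for some }k\ge0\}.
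$$
It is closed, as $R$ is noetherian. If $s\in C$, then $x$ is an interior point of $N_C$. So $x+p^ky\in N_C$ for large $k$, and therefore $C$ meets $\mf{b}$. It follows that $s\in\mf{b}$.

Thus every element of the image of $sN$ in $N/Rx$ has $p$-power order. This image is a compact abelian group, so it has finite exponent $p^k$, again by Baire's theorem. We replace $s$ by $p^ks$.
\end{proof}

\begin{proposition}\label{finite}
Suppose that $0\to A^m\to A^m\to M\to0$ is exact and that $\rk_RM$ is finite. Let $M_t$ be the $R$-torsion submodule of $M$.
\begin{enumerate}
\item[(a)] $M_t$ is an $A$-submodule, and $M/M_t$ is finitely generated over $R$.
\item[(b)] If the Lie algebra of $G$ is semisimple or zero, then $M_t=M(p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The hypotheses and conclusions are unaffected by passage to an open subgroup of $\mc{G}$, so we may assume that $G$ is uniform. The resolution of $M$ shows that
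\begin{equation}\label{pure}
 \Hom_A(N,M)=0\quad\text{for every pseudo-null }N.
\end{equation}

Let $J$ be the set of $s\in R$ for which $sM$ lies in a finitely generated $R$-submodule. It is a two-sided ideal, stable under conjugation by $\mc{G}$. Let $r=\rk_RM$. Applying Lemma \ref{baire} to the quotient of $M$ by a free submodule of rank $r$, we find that $J\ne0$. Since $J$ is finitely generated as a left ideal, $JM$ is finitely generated over $R$. It is therefore closed, and it is an $A$-submodule. Its $R$-torsion submodule $JM\cap M_t$ is a pseudo-null $A$-module, and so vanishes by \eqref{pure}. Hence $M_t$ is exactly the set of elements killed by $J$, which is a closed $A$-submodule.

Embed $\bar M=M/M_t$ in $\mc{Q}(G)^r$ in such a way that the finitely generated module $J\bar M$ lies in $R^r$. Each coordinate $q$ of an element of $\bar M$ then satisfies $Jq\subseteq R$, so that $J(qJ)\subseteq J$. The ring $R$ is a maximal order \cite{CSS}, so every $q'\in\mc{Q}(G)$ with $Jq'\subseteq J$ lies in $R$. Thus $qJ\subseteq R$. For any fixed nonzero $s\in J$, we obtain $\bar M\subseteq(Rs^{-1})^r$, which proves (a).

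For (b), we may assume that $G\neq1$. Let $p^k$ kill $M(p)$, and let $J_1\supseteq J$ be the annihilator in $R$ of $p^kM_t$. As $p^kM_t$ has no $p$-torsion, neither does $R/J_1$. The image $\bar J_1$ of $J_1$ in $\Omega=R/pR$ is therefore nonzero. Proposition \ref{codim} gives
$$
 \Ext^i_R(R/J_1,\Omega)\cong\Ext^i_\Omega(\Omega/\bar J_1,\Omega)=0\qquad(i=0,1).
$$
By Nakayama's lemma, $\Ext^i_R(R/J_1,R)=0$ for $i=0,1$. By flatness, $A/AJ_1$ is then pseudo-null. Every element of $p^kM_t$ defines a map $A/AJ_1\to M$, so $p^kM_t=0$ by \eqref{pure}.
\end{proof}

To handle the solvable radical of $G$, we use a pro-$p$ version of a lemma of Strebel \cite{St}; compare also \cite{BH}. We call a group {\em poly-$\zp$} if it has a finite subnormal series of closed subgroups with all quotients isomorphic to $\zp$.

\begin{lemma}\label{strebel}
Let $H$ be poly-$\zp$, and let $\phi\colon P\to P'$ be a continuous map of projective compact $\Lambda(H)$-modules. If $\phi_H\colon P_H\to P'_H$ is injective, then so is $\phi$.
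\end{lemma}

\begin{proof}
Let $H_1$ be a poly-$\zp$ normal subgroup with $\Lambda(H/H_1)\cong\zp[[x]]$. Both $P_{H_1}$ and $P'_{H_1}$ are products of copies of $\zp[[x]]$, and $\phi_{H_1}$ is injective modulo $x$. Any element of its kernel is thus divisible by every power of $x$, and so is zero. Since $P$ and $P'$ are projective over $\Lambda(H_1)$, we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebra}]
Let $U$ be as in the theorem. For an open subgroup $\Gamma'\cong\zp$ of $\mc{G}/U$, the map $f_U$ is an endomorphism of a free $\Lambda(\Gamma')$-module of finite rank with torsion cokernel. It is therefore injective. Taking inverse limits, we see that $f_H$ is injective for every closed subgroup $H$ of $G$ that is normal in $\mc{G}$. In particular, $f$ is injective and $H_i(G,M)=0$ for $i\ge1$.

In case (b), a finite free resolution of $M/M(p)$ over $R$ gives
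$$
 \rk_RM=\sum_i(-1)^i\rk_{\zp}H_i(G,M/M(p)).
$$
Since $M(p)$ is killed by a power of $p$, the right-hand side is $\lambda(M_G)$.

Now consider case (a), and let $r=\rk_RM$. A $p$-valuable group is open in its saturation, in which the group law is given by the Hausdorff series \cite[III.3.3 and IV.3.2]{La}. So for each subalgebra $\mf{a}$ of the Lie algebra of $G$, the set $\{g\in G:\log g\in\mf{a}\}$ is a closed subgroup that contains all $p$th roots in $G$ of its elements. Let $H$ be the subgroup attached to the solvable radical. A flag of subalgebras of the radical, each an ideal of codimension one in the next, shows that $H$ is poly-$\zp$. Moreover, $H$ is normal in $\mc{G}$, and $G/H$ is torsion-free with semisimple or zero Lie algebra.

We claim that $M_H$ has rank $r$ over $\Lambda(G/H)$. Suppose that $x_1,\dots,x_n\in A^m$ have independent images in $M_H$. Together with $f$, they define a map $R^n\oplus A^m\to A^m$. This map is injective on $H$-coinvariants, because $f_H$ is injective. By Lemma \ref{strebel} it is injective, so $n\le r$.

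Conversely, $\bar M=M/M_t$ is a finitely generated $R$-module of rank $r$, by Proposition \ref{finite}(a). In a finite presentation of $\bar M$, any set of relations that becomes independent over $\Lambda(G/H)$ is independent over $R$, again by Lemma \ref{strebel}. So $\bar M_H$ has rank at least $r$. It is a quotient of $M_H$, and the claim follows.

We may now apply Proposition \ref{finite} to the $\Lambda(\mc{G}/H)$-module $M_H$. It shows that $M_H/M_H(p)$ is finitely generated over $\Lambda(G/H)$. Case (b) for $\mc{G}/H$ then gives $r=\lambda(M_G)$.
\end{proof}

\section{Strongly admissible extensions}\label{general}

We now let $L/F$ be a strongly admissible extension of CM-fields, with $p$ arbitrary, and we keep the notation $A=\Lambda(\mc{G})$ and $R=\Lambda(G)$. Let $Q^T_{L/K}$ be the set of finite primes of $K^+$ that split in $K$, do not split completely in $L$, and either lie above $T$ or do not divide $p$. For $T$ empty, this is $Q_{L/K}$, and the following result is Theorem \ref{main}.

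\begin{theorem}\label{second}
Assume either that $G$ is $p$-valuable and $X_{L,T}^-$ has finite $\Lambda(G)$-rank, or that $\mu(X_{K,T}^-)=0$. Then
$$
 \rk_{\Lambda(G)}X_{L,T}^-=\lambda(X_{K,T}^-)-\delta+|Q^T_{L/K}|.
$$
\end{theorem}

We shall apply Theorem \ref{algebra} to a version of the module $\nabla$ of Ritter and Weiss \cite{RW}. Modules of projective dimension one play a similar role in \cite{Ka1,Ka2}.

Let $S$ be a finite set of places of $F^+$ containing $T$, the set $S_p$ of primes above $p$, the real places, and the primes that ramify in $L$. Choose a prime $\mf{l}\notin S$ that splits completely in $F(\mu_{2p})$. In this section, we set $\mf{G}=G_{F^+,S\cup\{\mf{l}\}}$ and define $H^i_S(N)$ as in \eqref{cone}, using ordinary cohomology at the real places. Since $H^0_S=0$, the functor $H^1_S$ is left exact.

Let $E$ be an intermediate field of $L/K$ which is Galois over $F$. On discrete $p$-primary $\Gal(E/F^+)$-modules, $H^1_S$ is represented by a compact module $\nabla_E$, namely the Pontryagin dual of its value on the dual of $\Lambda(\Gal(E/F^+))$. The sequence \eqref{cone} and Shapiro's lemma give
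\begin{equation}\label{nabla}
 0\to X^{\mf{l}}_{E,S}\to\nabla_E\to\zp[[S_E]]\to\zp\to0.
\end{equation}
Here $S_E$ is the profinite set of places of $E$ above $S$, and $X^{\mf{l}}_{E,S}$ is the Galois group of the maximal abelian pro-$p$ extension of $E$ which is unramified outside $\mf{l}$ and completely split above $S$.

\begin{lemma}\label{square}
The module $M=\nabla_L^-$ is the cokernel of an endomorphism of $A^m$ for some $m$. If $U=\Gal(L/E)$ with $E/K$ finite, then $M_U=\nabla_E^-$, and $M_U\otimes_{\zp}\Q_p$ is finite-dimensional.
\end{lemma}

\begin{proof}
The module $M$ represents $H^1_S$ on discrete $A$-modules, with $j$ acting as $-1$. This gives $M_U=\nabla_E^-$. The finite-dimensionality follows from \eqref{nabla} and Iwasawa's theorem that $X_E$ is torsion, since $j$ fixes the infinite places of $E$ and the finitely many inertia groups above $\mf{l}$ are procyclic.

The minimal number of generators of $M$ is $\dim H^1_S(\fp)$. The minimal number of relations is $\dim\Ext^1_A(M,\fp)$. Embedding $\fp$ in an injective discrete $A$-module shows that this Ext group embeds in $H^2_S(\fp)$. It therefore suffices to prove that $H^1_S(\fp)$ and $H^2_S(\fp)$ have the same dimension.

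Since $\mf{l}\notin S$, the Poitou--Tate sequence shows that $H^2(\mf{G},\fp)$ surjects onto $\bigoplus_{u\in S}H^2(D_u,\fp)$. Writing $\chi=\dim H^0-\dim H^1+\dim H^2$, we obtain from \eqref{cone} that
$$
 \dim H^1_S(\fp)-\dim H^2_S(\fp)=\sum_{u\in S}\chi(D_u,\fp)-\chi(\mf{G},\fp).
$$
We apply Tate's Euler characteristic formulas \cite[Theorems 7.3.1 and 8.7.4]{NSW}. The global term is zero, as $F^+$ is totally real. The real places contribute $[F^+:\Q]$, the primes above $p$ contribute $-[F^+:\Q]$, and the remaining primes contribute zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
For $E=K$ or $L$, let $r_E(N)$ be the rank of $N^-$ over $\Lambda(\Gal(E/K))$. It is additive in exact sequences, since $2$ is invertible in the skew field of fractions. For a set $S'$ of places of $F^+$, let $s_E(S')$ count the finite primes of $K^+$ above $S'$ that split completely in $E$. The permutation module on the primes of $E$ above a finite prime $u$ of $K^+$ has $r_E=1$ if $u$ splits completely in $E$, and $r_E=0$ otherwise. Thus \eqref{nabla} gives
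\begin{equation}\label{first}
 r_E(\nabla_E)=r_E(X^{\mf{l}}_{E,S})+s_E(S).
\end{equation}

Class field theory provides exact sequences
\begin{align*}
 &\mc{U}_E\to\mc{T}_E\to X^{\mf{l}}_{E,S}\to X_{E,S}\to0,\\
 &\mc{U}_E\to\mc{D}_E\to X_{E,T}\to X_{E,S}\to0.
\end{align*}
Here $\mc{U}_E$, $\mc{T}_E$ and $\mc{D}_E$ are inverse limits under norms, over the number fields $E'$ with $F\subseteq E'\subset E$. Their terms are the $p$-completions of the $S$-units, of $(\mc{O}_{E'}/\mf{l})^\times$, and of the groups of ideals supported above $S-T$, respectively. The primes of $K^+$ above $\mf{l}$ split completely in $L$, so $r_E(\mc{T}_E)=s_K(\{\mf{l}\})$. The module $\mc{D}_E$ is the permutation module on those primes of $E$ above $S-T$ that have finite residue field, so $r_E(\mc{D}_E)=s_E(S_p-T)$.

We next compute the kernel of $1+j$ on $\mc{U}_E$. First let $E=\bigcup E_n$ be any finite extension of $K$ in $L$, written as a cyclotomic $\zp$-extension. Let $B_n$ be the group of $S$-units $x$ of $E_n$ with $x^{1+j}=1$, taken modulo roots of unity. It embeds in the group of ideals supported above $S$, so its rank is constant for $n\ge n_0$, say. Then $B_n/B_{n_0}$ embeds in the finite group $H^1(\Gal(E/E_{n_0}),\mu(E))$, where $\mu(E)$ denotes the roots of unity in $E$. So the $B_n$ stabilize, and the norm maps are eventually multiplication by $p$. The kernel of $1+j$ on $\mc{U}_E$ is therefore $\varprojlim\mu_{p^\infty}(E')$, and the same follows for $E=L$ by passage to the limit.

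For $E=L$, this kernel is a procyclic group, and so is $R$-torsion. For $E=K$, it is $\zp(1)^\delta$, which injects into $\mc{T}_K$ and maps to zero in $\mc{D}_K$. Put $\delta_K=\delta$, $\delta_L=0$, and $S'=S-(S_p-T)$. Combining the two sequences with \eqref{first}, we obtain
\begin{equation}\label{both}
 r_E(\nabla_E)=r_E(X_{E,T})+s_K(\{\mf{l}\})-\delta_E+s_E(S')\qquad(E=K,L).
\end{equation}
Since $s_K(S')-s_L(S')=|Q^T_{L/K}|$, the theorem is equivalent to the equality $\rk_RM=\lambda(M_G)$ for $M=\nabla_L^-$.

If $X_{L,T}^-$ has finite rank, then so does $M$, by \eqref{both}. For $p$-valuable $G$, the equality then follows from Lemma \ref{square} and Theorem \ref{algebra}(a).

Suppose instead that $\mu(X_{K,T}^-)=0$. Projection to the infinite places in \eqref{nabla} gives a surjection $M\to(A/2A)^{[F^+:\Q]}$, with kernel $M'$, say. As $H_1(G,A/2A)=0$, the module $M'_G$ is the kernel of the corresponding map on $\nabla_K^-$. This kernel is finitely generated over $\zp$, by \eqref{nabla} and the right exactness of $N\mapsto N^-$. By Nakayama's lemma, $M'$ is finitely generated over $R$. It contains $2M$, so $M/M(p)$ is finitely generated over $R$ as well, and Theorem \ref{algebra}(b) applies.
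\end{proof}

\section{Examples and Remarks}\label{examples}

We first record what Theorem \ref{structure} says in the setting of \eqref{hs}.

\begin{corollary}\label{free}
Let $p$ be odd, let $L/F$ be a strongly admissible extension of CM-fields, and assume that $\mu(X_K^-)=0$.
\begin{enumerate}
\item[(a)] If $\delta=0$ or $Q_{L/K}$ is nonempty, then
$$
 X_L^-\cong\Lambda(G)^{\lambda(Y_K^-)-\delta+|Q_{L/K}|}\oplus\bigoplus_{v\in V,\ v\mid p}W_v.
$$
In particular, $X_L^-$ is then free if no prime above $p$ splits in $K/K^+$.
\item[(b)] If $\dim G\ge2$, then the maximal pseudo-null $\Lambda(\mc{G})$-submodule of $X_L^-$ is isomorphic over $\Lambda(G)$ to $\bigoplus_v\zp[[G/G_v]]$. The sum is over those $v\in V$ dividing $p$ for which $G_v\ne1$ and $L_w$ has finite residue field.
\end{enumerate}
\end{corollary}

\begin{proof}
For $v\in V$ prime to $p$, we have $H_v=G_v\cong\zp$, so $W_v$ is free of rank one. If $\delta=1$, then $\tau_v$ generates $G_v$, so $d\tau_v$ is a basis of $W_v$. This gives (a).

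For (b), we use the notation of Section \ref{kida}. We must find the $R$-torsion submodule of $X_L^-$, by \cite[Lemma 3.1]{HS}. The kernel of $\partial\colon W_v\to R$ is induced from the trivial $G_v$-module $\Gal(L_w^{\mr{ur}}/L_w)$. It is thus $\zp[[G/G_v]]$ if $L_w$ has finite residue field, and zero otherwise. The module $\zp[[G/G_v]]$ is torsion if $G_v\ne1$ and free otherwise. This settles the case $\delta=0$.

If $\delta=1$, then $\ker\partial$ embeds in $W/R\omega$, and the quotient embeds in $R^m/R\,\partial\omega$. It suffices to see that the last module is torsion-free. If $q\in\mc{Q}(G)$ and $q\,\partial\omega\in R^m$, then $qI\subseteq R$. As $\Ext^1_R(\zp,R)=0$ for $\dim G\ge2$, this forces $q\in R$.
\end{proof}

\begin{example}
Let $F=\Q(\mu_p)$ with $p$ odd, so that $\mu(X_K)=0$ by the Ferrero--Washington theorem. Suppose that $L/K$ is unramified outside $p$. Then $V$ is empty. If $g_1,\dots,g_d$ is a minimal set of generators of $G$, Theorem \ref{structure} shows that $d\le\lambda=\lambda(X_K^-)$ and
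$$
 X_L^-\cong\Lambda(G)^{\lambda-d}\oplus\Lambda(G)^d/\Lambda(G)(g_1-1,\dots,g_d-1).
$$
Take $p=157$, for which $\lambda=2$. For the two $\zp$-extensions of \cite[Example 5.1]{HS}, we find $X_L^-\cong\Lambda(G)\oplus\zp$. For their compositum, $X_L^-$ is isomorphic to the augmentation ideal of $\Lambda(\zp^2)$, which is torsion-free of rank one and not free.
\end{example}

\begin{example}\label{sharp}
Let $\mc{G}=\zp^2$, and write $R=\zp[[x]]$ and $A=\zp[[x,t]]$. The module $M=A/((x+p^2)t)$ satisfies the hypotheses of Theorem \ref{algebra}(a), with $\rk_RM=\lambda(M_G)=1$. It has no $p$-torsion and is not finitely generated over $R$, so it does not have the $\mf{M}_H(G)$-property.

The module $M=A/(p+xt)$ also satisfies the hypothesis on the $M_U$. It is nonzero and torsion-free over $R$, while $\lambda(M_G)=0$. By Theorem \ref{algebra}(a), its rank must be infinite. The properties in Lemma \ref{square} therefore do not suffice to exclude infinite rank in Theorem \ref{main}.
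\end{example}

\appendix
\section{Ideals in the semisimple case}\label{ideals}

For a uniform pro-$p$ group $G$, let $\Omega(G)=\fp[[G]]$, filtered by the powers of its maximal ideal $\mf{m}$. The ring $\gr\Omega(G)$ is the symmetric algebra on $G/G^p$ \cite[Theorem 7.24]{DdMS}. We define the {\em codimension} of a two-sided ideal $J$ to be the height of $\gr J$. It equals the least $i$ for which $\Ext^i_{\Omega(G)}(\Omega(G)/J,\Omega(G))\ne0$.

We use the following standard facts (cf.\ \cite[Section 5]{AB}). The codimension of $J$ is the least codimension of a prime containing it. An ideal that strictly contains a prime has larger codimension than that prime. The least degree of a nonzero Ext group as above is unchanged when a module is restricted to an open subgroup or induced from a closed one.

\begin{proposition}\label{codim}
If $G$ is uniform with semisimple Lie algebra, then every nonzero two-sided ideal of $\Omega(G)$ has codimension at least two.
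\end{proposition}

For split Lie algebras and suitable $p$, this is a theorem of Ardakov, Wei and Zhang \cite{AWZ1,AWZ2}. We need it without these restrictions. The proof below combines their use of microlocalization with Ardakov's method \cite{Ar2} of expanding automorphisms close to the identity and inverting a Moore matrix.

A closed subgroup $H$ {\em controls} an ideal $J$ if $J=(J\cap\Omega(H))\Omega(G)$. We use Ardakov's theorem \cite{Ar1} that any intersection of closed subgroups controlling $J$ also controls $J$.

\begin{proof}
Suppose that the result is false. Then some uniform $G$ with semisimple Lie algebra has a prime $P\subset\Omega(G)$ of codimension one. Among all such pairs, choose one for which $\Omega(G)/P$ has minimal Goldie rank. Choose $c$ so that every $p$-subgroup of $GL_e({\bf Z}/p^2)$ with $e\le\dim G$ has exponent dividing $p^c$, and set $U=G^{p^c}$.

The ideal $P_U=P\cap\Omega(U)$ has codimension one. It is $G$-prime, so it is an intersection of $G$-conjugate primes, each of codimension one. The Goldie rank of a semiprime noetherian ring is the maximal length of a chain of left annihilators, so it cannot increase on passing to a semiprime noetherian subring. It is also the sum of the Goldie ranks of the quotients by the minimal primes. By the minimality of our choice, $P_U$ is prime.

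Let $\mf{h}$ be any $G$-stable $\zp$-submodule of $\log U$. By the choice of $c$, the group $U$ acts trivially on $\mf{h}/p^2\mf{h}$, so $[\log U,\mf{h}]\subseteq p^2\mf{h}$. Hence $H=\exp\mf{h}$ is a uniform normal subgroup of $G$, and its Lie algebra is semisimple or zero. By Ardakov's theorem, there is a smallest such $\mf{h}$ for which $H$ controls $P_U$. We fix this $\mf{h}$ and set $P_H=P\cap\Omega(H)$. Then $P_H$ has codimension one, so $e=\dim H\ge3$. Since $P_U$ is prime and $\Omega(U)$ is faithfully flat over $\Omega(H)$, every $U$-stable ideal strictly containing $P_H$ has codimension at least two.

For $\ell\in\Hom(H,\fp)$, let $\partial_\ell$ be the continuous linear operator on $\Omega(H)$ with $\partial_\ell(h)=\ell(h)h$. It suffices to find $\ell\ne0$ such that $\partial_\ell P_H\subseteq P_H$. Indeed, decomposing $P_H$ into eigenspaces then shows that $\ker\ell$ controls $P_U$. So does the intersection of its $G$-conjugates, contradicting the minimality of $\mf{h}$.

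Let $\mf{q}$ be a homogeneous prime of height one containing $\gr P_H$. Being principal, it contains at most a line of linear forms. Choose a basis $y_1,\dots,y_e$ of $\mf{h}/p\mf{h}=H/H^p$ such that any such line is spanned by $y_e$. Let $k=e-1$ if $y_e\in\mf{q}$, and let $k=e$ otherwise. Lift $y_i$ to $h_i\in H$, and put $b_i=h_i-1$.

The elements of $\Omega(H)$ whose principal symbol is not in $\mf{q}$ form an Ore set $\mc{S}$. The left module $B=\mc{S}^{-1}(\Omega(H)/P_H)$ has a natural filtration, for which $\gr B$ is the homogeneous localization of $\gr(\Omega(H)/P_H)$ at $\mf{q}$ (cf.\ \cite[Section 4]{AWZ1}). Consider the elements of $\Omega(H)$ whose images lie in every step of this filtration. They form a two-sided ideal containing $P_H$, which is $U$-stable because $U$ acts trivially on $\gr\Omega(H)$. This ideal is disjoint from $\mc{S}$, so it has codimension one and equals $P_H$. Thus every nonzero element of $\Omega(H)/P_H$ has finite filtration degree in $B$.

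By semisimplicity, $\ad(\mf{h}\otimes\Q_p)\cap\End(\mf{h})$ is a direct summand of $\End(\mf{h})$ of rank $e$, and its elements have trace zero. The endomorphisms of $\mf{h}/p\mf{h}$ with image in $\fp y_e$ form a space of dimension $e$ which contains an element of trace one. So there is a $D$ in this summand whose reduction does not have image in $\fp y_e$. Define $\ell_i\in\Hom(H,\fp)$ by
$$
 D(\log h)\equiv\sum_{i=1}^e\ell_i(h)y_i\mod p\mf{h}.
$$
Then $\ell_i\ne0$ for some $i\le k$.

For large $s$, the map $\exp(p^sD)$ induces an inner automorphism $\varphi_s$ of $H$. Since $[\mf{h},\mf{h}]\subseteq p^2\mf{h}$, the Hausdorff series gives
$$
 \varphi_s(h)h^{-1}\equiv\prod_ih_i^{p^s\ell_i(h)}\mod H^{p^{s+1}}.
$$
The augmentation ideal of $\Omega(H^{p^s})$ lies in $\mf{m}^{p^s}$. It follows that
$$
 \varphi_s(x)-x\equiv\sum_{i=1}^eb_i^{p^s}\partial_{\ell_i}(x)\mod\mf{m}^{2p^s},
$$
first for $x\in H$, and then for all $x\in\Omega(H)$ by linearity and continuity.

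Now take $x\in P_H$, and let $a_i$ be the image of $\partial_{\ell_i}(x)$ in $B$. As $\varphi_s(x)\in P_H$, the element $\sum_{i=1}^eb_1^{-p^s}b_i^{p^s}a_i$ has degree at least $p^s$. If $k=e-1$, then $\mf{q}=(y_e)$, so some power $y_e^n$ kills $\gr B$. In that case, the last summand has degree at least $\lfloor p^s/n\rfloor$. In either case, the degree of
$$
 \sum_{i=1}^kb_1^{-p^s}b_i^{p^s}a_i
$$
tends to infinity with $s$.

Suppose that $a_1,\dots,a_k$ are not all zero. Let $\nu$ be the least of their degrees, and let $\bar a_i\in\gr^\nu B$ be their classes. Then
$$
 \sum_{i=1}^k(y_i/y_1)^{p^s}\bar a_i=0
$$
for all large $s$. For $k$ consecutive values of $s$, the determinant of this system is a Moore determinant. It is a product of powers of nontrivial $\fp$-linear combinations of $y_1/y_1,\dots,y_k/y_1$. No nontrivial combination of $y_1,\dots,y_k$ lies in $\mf{q}$, so the determinant is invertible in the localization. Hence every $\bar a_i$ is zero, a contradiction. We conclude that $\partial_{\ell_i}P_H\subseteq P_H$ for all $i\le k$, as required.
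\end{proof}

\begin{thebibliography}{CFKSV}

\bibitem[Ar1]{Ar1} K.~Ardakov, The controller subgroup of one-sided ideals in completed group rings, {\em Contemp. Math.} {\bf 562} (2012), 11--26.

\bibitem[Ar2]{Ar2} K.~Ardakov, Prime ideals in nilpotent Iwasawa algebras, {\em Invent. Math.} {\bf 190} (2012), 439--503.

\bibitem[AB]{AB} K.~Ardakov and K.~A.~Brown, Ring-theoretic properties of Iwasawa algebras: a survey, {\em Doc. Math.}, Extra Volume Coates (2006), 7--33.

\bibitem[AWZ1]{AWZ1} K.~Ardakov, F.~Wei and J.~J.~Zhang, Reflexive ideals in Iwasawa algebras, {\em Adv. Math.} {\bf 218} (2008), 865--901.

\bibitem[AWZ2]{AWZ2} K.~Ardakov, F.~Wei and J.~J.~Zhang, Nonexistence of reflexive ideals in Iwasawa algebras of Chevalley type, {\em J. Algebra} {\bf 320} (2008), 259--275.

\bibitem[BH]{BH} P.~N.~Balister and S.~Howson, Note on Nakayama's lemma for compact $\Lambda$-modules, {\em Asian J. Math.} {\bf 1} (1997), 224--229.

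\bibitem[CFKSV]{CFKSV} J.~Coates, T.~Fukaya, K.~Kato, R.~Sujatha and O.~Venjakob, The $GL_2$ main conjecture for elliptic curves without complex multiplication, {\em Publ. Math. IH\'ES} {\bf 101} (2005), 163--208.

\bibitem[CSS]{CSS} J.~Coates, P.~Schneider and R.~Sujatha, Modules over Iwasawa algebras, {\em J. Inst. Math. Jussieu} {\bf 2} (2003), 73--108.

\bibitem[DdMS]{DdMS} J.~Dixon, M.~du~Sautoy, A.~Mann and D.~Segal, {\em Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem[GSK]{GSK} J.~Gonz\'alez-S\'anchez and B.~Klopsch, Analytic pro-$p$ groups of small dimensions, {\em J. Group Theory} {\bf 12} (2009), 711--734.

\bibitem[GK]{GK} C.~Greither and T.~Kataoka, On the Galois module structure of minus class groups, arXiv:2404.11823.

\bibitem[GW]{GW} K.~W.~Gruenberg and A.~Weiss, Galois invariants for local units, {\em Quart. J. Math. Oxford} {\bf 47} (1996), 25--39.

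\bibitem[HS]{HS} Y.~Hachimori and R.~T.~Sharifi, On the failure of pseudo-nullity of Iwasawa modules, {\em J. Algebraic Geom.} {\bf 14} (2005), 567--591.

\bibitem[Ho]{Ho} S.~Howson, Euler characteristics as invariants of Iwasawa modules, {\em Proc. London Math. Soc.} {\bf 85} (2002), 634--658.

\bibitem[Iw]{Iw} K.~Iwasawa, Riemann--Hurwitz formula and $p$-adic Galois representations for number fields, {\em T\^ohoku Math. J.} {\bf 33} (1981), 263--288.

\bibitem[Ka1]{Ka1} T.~Kataoka, Kida's formula via Selmer complexes, arXiv:2401.07036.

\bibitem[Ka2]{Ka2} T.~Kataoka, Rarity of pseudo-null Iwasawa modules for $p$-adic Lie extensions, arXiv:2407.09002.

\bibitem[Ki]{Ki} Y.~Kida, $l$-extensions of CM-fields and cyclotomic invariants, {\em J. Number Theory} {\bf 12} (1980), 519--528.

\bibitem[Ku]{Ku} M.~Kurihara, Notes on the dual of the ideal class groups of CM-fields, arXiv:2006.05803.

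\bibitem[La]{La} M.~Lazard, Groupes analytiques $p$-adiques, {\em Publ. Math. IH\'ES} {\bf 26} (1965).

\bibitem[Li]{Li} M.~F.~Lim, Some remarks on Kida's formula when $\mu\ne0$, arXiv:2012.08699.

\bibitem[LV]{LV} P.~R.~L\'opez-Bautista and G.~D.~Villa-Salvador, Integral representation of $p$-class groups in $\zp$-extensions and the Jacobian variety, {\em Canad. J. Math.} {\bf 50} (1998), 1253--1272.

\bibitem[Ne]{Ne} J.~Nekov\'a\v{r}, Selmer complexes, {\em Ast\'erisque} {\bf 310} (2006).

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, {\em Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[RW]{RW} J.~Ritter and A.~Weiss, A Tate sequence for global units, {\em Compositio Math.} {\bf 102} (1996), 147--178.

\bibitem[St]{St} R.~Strebel, Homological methods applied to the derived series of groups, {\em Comment. Math. Helv.} {\bf 49} (1974), 302--332.

\end{thebibliography}

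\end{document}
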